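\documentclass[a4paper,12pt]{article}
\usepackage{mathrsfs,amsmath,amssymb,amsthm,geometry,float,algorithm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\Lh}{\Lambda^{\rm hom}}
\newcommand{\ub}{\bar u}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Sharp Error Control and Optimal Adaptivity\\ in QM/MM Coupling for Crystalline Defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a posteriori error control for QM/MM approximations of point defects in the tight binding model, in two and three dimensions. We construct an explicit, finitely computable indicator that bounds the error from above and below, with no truncation or oscillation term. One linear solve then gives the error to any prescribed relative accuracy. Existence and stability of the exact equilibrium are certified by a finite test. We prove that an adaptive algorithm driven by the indicator converges. Up to a constant factor and an additive polylogarithmic term, its cost is bounded by the least number of atoms that must be displaced to reach the given accuracy. We also prove that the force indicator of Chen, Liao, Wang, Wang and Zhang is not efficient when the elastic field decays algebraically.
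\end{abstract}

{\bf keywords.} qm/mm coupling, a posteriori error estimate, adaptive algorithm, optimal complexity, crystal defects

\section{Introduction}

A QM/MM simulation of a crystalline defect uses quantum mechanics (QM) near the core and an interatomic potential (molecular mechanics, MM) further out, and it clamps the remaining atoms. Its accuracy and cost depend on the sizes of these regions, for which a priori estimates give asymptotic guidance \cite{CO2,EOS}. An adaptive method chooses the regions from the computed solution. This raises two questions: how well can the error be determined from that solution, and are the resulting choices close to the best ones?

Chen, Liao, Wang, Wang and Zhang \cite[Theorem 3.1]{CLWWZ} gave the first rigorous error bound of this kind. Let $\ub$ be a strongly stable equilibrium and suppose that the QM/MM solutions $u$ converge to it. They proved that, for large QM regions, $\|u-\ub\|\le C\eta^{\rm f}(u)$ in the energy norm, where
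\begin{equation}\label{old}
\eta^{\rm f}(u)=\sum_\ell\log(2+|\ell|)\,|f_\ell(u)|\quad(d=2),\qquad
\eta^{\rm f}(u)=\|f(u)\|_{\ell^{6/5}}\quad(d=3),
\end{equation}
and $f_\ell(u)$ are the exact QM forces. They evaluated the infinite sum by heuristic sampling and left the lower bound open. Wang, Chen, Liao, Ortner, Wang and Zhang \cite{WCLOWZ} obtained two-sided bounds from a Poisson problem on $\R^d$. The computable version of their estimator is reliable and efficient up to a data oscillation term, and it needs an inner adaptive finite element solver. Wang, Kermode, Ortner and Zhang \cite{WKOZ} use a graph Laplacian and anisotropic QM regions, and they assume the truncation error to be negligible. All three papers presuppose a stable equilibrium and a convergent scheme. We know of no proof that an adaptive QM/MM algorithm converges or is optimal. Optimal rates for adaptive domain truncation have been proved for linear reaction-diffusion equations \cite{CFG}.

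The purpose of this paper is to answer both questions for point defects. Theorem~\ref{thm:main} applies to finitely supported displacements, however they were computed. It gives an explicit two-sided indicator with no additive term, and an estimator whose effectivity index is as close to one as desired. The a priori hypotheses are replaced by a finite test, which is passed near every strongly stable equilibrium. QM site energies are needed only on a set of the size that the a priori theory assigns to the QM region. Theorems~\ref{thm:conv} and~\ref{thm:opt} prove convergence and optimal complexity of an adaptive algorithm, in comparison with clamped approximations on domains of arbitrary shape.

Several ingredients are borrowed. The cut-off operator is from \cite{EOS}. Multilevel norms go back to \cite{BPX} and hierarchical estimators to \cite{BS}. Computing a residual to relative accuracy by halving a tolerance is a device from adaptive wavelet methods \cite{GHS}. A posteriori existence results for atomistic/continuum coupling appear in \cite{OW,WLLZ}. Our description of the far field is related to the multipole expansions of \cite{BHO}.

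\paragraph{Outline.}
Section~\ref{sec:model} fixes the model. Section~\ref{sec:est} constructs the indicators and proves the main theorem. Section~\ref{sec:alg} presents the adaptive algorithm and proves convergence. Section~\ref{sec:opt} determines the far field, and deduces optimal complexity and the inefficiency of \eqref{old}. Section~\ref{sec:con} lists what remains open.

\paragraph{Notation.}
$B_r(x)$ is a closed ball and $B_r=B_r(0)$. Variations are written $\delta^jV(u)[v_1,\dots,v_j]$, and $\la\cdot,\cdot\ra$ is the duality pairing. The constants $c,C>0$ may change from line to line. They never depend on the regions, the cutoff radius or the tolerance. We write $a\simeq b$ if $cb\le a\le Cb$.

\section{Model set up}\label{sec:model}

\subsection{The tight binding model and its site energy}

Let $d\in\{2,3\}$, let $\Lh=\mathsf A\Z^d$ be a Bravais lattice, and let $\Lambda$ agree with $\Lh$ outside $B_{R_0}$ and have finitely many sites inside. A displacement $u:\Lambda\to\R^d$ gives positions $y(\ell)=\ell+u(\ell)$. Fix $\mathfrak m\in(0,\frac12)$. We call $u$ \emph{admissible} on $\Omega\subset\Lambda$ if $|y(\ell)-y(\ell')|>\mathfrak m|\ell-\ell'|$ for distinct $\ell,\ell'\in\Omega$.

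As in \cite{CLWWZ}, the Hamiltonian of a finite cluster $\Omega$ is
\[
\mathcal H_{\ell\ell}=h_{\rm ons}\Big(\sum_{\ell'\in\Omega\setminus\{\ell\}}\varrho(|y(\ell)-y(\ell')|)\Big),\qquad
\mathcal H_{\ell\ell'}=h_{\rm hop}(|y(\ell)-y(\ell')|)\quad(\ell\ne\ell').
\]
The three functions are of class $C^{\mathfrak n}$, and $\varrho,h_{\rm hop}$ vanish on $[R_{\rm cut},\infty)$. We fix an expansion order $k\ge2$ and assume $\mathfrak n\ge\max\{4,k+1\}$. Let $F(z)=z/(1+e^{(z-\mu)/k_{\rm B}T})$, with fixed $\mu$ and $T>0$. For an integer $r\ge0$, the site energy of the cluster $\Lambda\cap B_r(\ell)$ is $V^r_\ell(u)=[F(\mathcal H)]_{\ell\ell}$. We write $V_\ell=V^\infty_\ell=\lim_{r\to\infty}V_\ell^r$. A superscript $\#$ marks the same quantities on $\Lh$. For $r\le\infty$ put
\[
|Dv(\ell)|_r^2=\sum_{\ell'\in\Lambda\cap B_r(\ell)}e^{-2\gamma|\ell'-\ell|}|v(\ell')-v(\ell)|^2,\qquad |Dv(\ell)|=|Dv(\ell)|_\infty .
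\]

The next lemma is a form of the locality theorem of \cite{CO1}. We include a short proof by polynomial approximation, in the manner of \cite{DMS}.

\begin{lemma}\label{lem:loc}
There are $\gamma,\kappa>0$ such that, for $0\le j\le k+1$ and $u$ admissible on $\Lambda\cap B_{r+1}(\ell)$,
\begin{equation}\label{shell}
\big|\delta^j(V^{r+1}_\ell-V^r_\ell)(u)[v_1,\dots,v_j]\big|\le Ce^{-2\kappa r}\prod_i|Dv_i(\ell)|_{r+1}.
\end{equation}
Consequently $|\delta^jV^r_\ell(u)[v_1,\dots,v_j]|\le C\prod_i|Dv_i(\ell)|_r$ for $r\le\infty$ and $u$ admissible on $\Lambda\cap B_r(\ell)$. The same holds on $\Lh$.
\end{lemma}

\begin{proof}
Each row of $\mathcal H$ has a bounded number of nonzero entries, and these are bounded. So all spectra lie in a fixed interval, near which $F$ is holomorphic. By Bernstein's theorem there are an ellipse around the interval and polynomials $p_n$ of degree $n$ with $|F-p_n|\le Ce^{-cn}$ on the ellipse. The entry $[p_n(\mathcal H)]_{\ell\ell}$ involves only sites within distance $(n+1)R_{\rm cut}/\mathfrak m$ of $\ell$. It is therefore the same for both clusters when $n=\lfloor\mathfrak mr/R_{\rm cut}\rfloor-1$ (take $p_n=0$ if $n<0$). For each cluster, differentiate
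\[
(F-p_n)(\mathcal H)=\frac1{2\pi i}\oint(F-p_n)(z)\,(z-\mathcal H)^{-1}\,dz .
\]
The resolvents are uniformly bounded. By translation invariance, each direction $v_i$ contributes at most a factor
$C\max_{\ell'\in B_{r+1}(\ell)}|v_i(\ell')-v_i(\ell)|\le Ce^{\gamma(r+1)}|Dv_i(\ell)|_{r+1}$.
This proves \eqref{shell} for small $\gamma$. The last bound follows by summation, since $V^0_\ell$ is constant.
\end{proof}

\subsection{Variational formulation for crystalline defects}

As in \cite{WCLOWZ}, take a periodic triangulation with nodes $\Lh$, and a triangulation with nodes $\Lambda$ that differs from it only inside $B_{R_0}$. Let $h$ bound the diameters of the elements, and enlarge $R_0$ so that $R_0\ge3h$. We identify lattice functions with their piecewise affine interpolants and set
\[
\|v\|=\|\nabla v\|_{L^2(\R^d)},\qquad \U=\{v:\|v\|<\infty\}/\text{constants}.
\]
This norm is equivalent to the one in \cite{CLWWZ}. The dual norm is $\|\cdot\|_{-1}$, and $\B_\delta(u)$ is the closed ball in $\U$. Finitely supported functions are dense in $\U$ (see Lemma~\ref{lem:cut}). Those vanishing outside $B_R$ form the space $\U_R$, and we always take $R\ge R_0$.

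We have $\|\nabla v\|_{L^\infty}\le C\|v\|$, and likewise $|v(\ell')-v(\ell)|\le C|\ell'-\ell|\,\|\nabla v\|_{L^2(B_{|\ell'-\ell|+h}(\ell))}$. Summing the latter bound gives, for $X\subset\Lambda$ and $r\le\infty$,
\begin{equation}\label{stencil}
\sum_{\ell\in X}|Dv(\ell)|_r^2\le C\int_{X+B_{r+h}}|\nabla v|^2 .
\end{equation}
Nodal interpolation defines bounded maps $v\mapsto v^\#$ from $\Lambda$ to $\Lh$ and $v\mapsto v^\flat$ from $\Lh$ to $\Lambda$. Both preserve the values outside $B_{R_0}$.

The energy is $\E(u)=\sum_\ell(V_\ell(u)-V_\ell(0))$, extended by continuity from finitely supported $u$ \cite{CNO}. For finitely supported $v$ we have $\la\delta\E(u),v\ra=\sum_\ell\delta V_\ell(u)[v]$. We work in the set
\[
\A=\big\{u\in\U:\ u\text{ admissible on }\Lambda,\ \ \|u\|\le M_0,\ \ |\nabla u|\le\tfrac12\text{ outside }B_{R_0}\big\}.
\]
Any $u\in\U$ that is admissible for some accumulation parameter satisfies $\B_{2\delta_0}(u)\subset\A$ for suitable $\mathfrak m,R_0,M_0,\delta_0$. If $u$ is finitely supported, these four numbers can be read off from $u$. Until further notice, constants depend only on them, on $k$, on the triangulated lattice and on the tight binding model. By Lemma~\ref{lem:loc} and \eqref{stencil}, $\delta\E$ and $\delta^2\E$ are uniformly Lipschitz on balls contained in $\A$.

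For a symmetric operator $H$ let $\lambda(H)=\inf_{v\ne0}\la Hv,v\ra/\|v\|^2$. A \emph{strongly stable equilibrium} is a point $\ub$ with $\delta\E(\ub)=0$ and $\bar c:=\lambda(\delta^2\E(\ub))>0$. We use the following result of \cite{CNO}, in the form given in \cite[Lemma 2.2]{CLWWZ}.

\begin{lemma}\label{lem:decay}
A strongly stable equilibrium satisfies $|D\ub(\ell)|\le C(1+|\ell|)^{-d}$, with $C$ depending on $\ub$.
\end{lemma}

\subsection{QM/MM coupling}

Let $Z_r=\Lambda\cap B_{R_0+r}$. A \emph{model} is a pair $P=(Q,r)$ of an integer cutoff $r\ge1$ and a finite QM region $Q\supset Z_r$ of any shape. Its energy is
\[
\E_P(u)=\sum_{\ell\in Q}\big(V_\ell^r(u)-V^r_\ell(0)\big)+\sum_{\ell\notin Q}\sum_{j=1}^k\frac1{j!}\,\delta^jV^r_\ell(0)[u,\dots,u].
\]
The MM coefficients in the second sum are those of the perfect crystal. A QM/MM solution is a local minimizer of $\E_P$ in $\U_R$. This is the Taylor coupling of \cite{CO2,CLWWZ}, with a separate cluster for each QM site. The choice of clusters plays no role in the scope of Theorem~\ref{thm:main}, which does not ask how $u$ was obtained.

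The model error will be measured by
\[
\mu_{Q,r}(u)=\Big(\sum_{\ell\notin Q}|Du(\ell)|_r^{2k}\Big)^{1/2},\qquad \omega_P(u)=\mu_{Q,r}(u)+e^{-\kappa r}.
\]
Minkowski's inequality and \eqref{stencil} give
\begin{equation}\label{mink}
\mu_{Q,r}(v)\le2^{k-1}\mu_{Q,r}(v')+C\|v-v'\|^k ,
\end{equation}
and the same inequality holds for $\omega_P$.

\section{A posteriori error estimates}\label{sec:est}

\subsection{Residual estimates}

A force field $g$ is \emph{balanced} if it has finite support and $\sum_\ell g(\ell)=0$. It then acts on $\U$ by $\la g,v\ra=\sum_\ell g(\ell)\cdot v(\ell)$.

\begin{lemma}\label{lem:cons}
For $u\in\A$ and every model $P$ we have $\|\delta\E(u)\|_{-1}\le C$ and
\begin{equation}\label{cons}
\|\delta\E(u)-\delta\E_P(u)\|_{-1}\le C_0\,\omega_P(u),\qquad
\|\delta^2\E(u)-\delta^2\E_P(u)\|\le C_0\,\omega_P(u)^{1/2}.
\end{equation}
If $u\in\U_R$ and $Q\subset B_{R+r}$, then $\delta\E_P(u)$ is balanced and supported in $B_{R+2r}$.
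\end{lemma}

\begin{proof}
Let $v$ be finitely supported. On $\Lh$, the form $\delta V^{r,\#}_\ell(0)[v]$ is a linear combination of differences of $v$ with coefficients independent of $\ell$. Hence
\begin{equation}\label{null}
\sum_{\ell\in\Lh}\delta V_\ell^{r,\#}(0)[v]=0\qquad(r\le\infty).
\end{equation}
If $\ell\notin Z_r$, then $B_r(\ell)$ misses $B_{R_0}$, so $\tau u$ is admissible there for $0\le\tau\le1$. Taylor's theorem is thus available at all such sites.

Let $\E^r=\sum_\ell(V^r_\ell-V^r_\ell(0))$. By Lemma~\ref{lem:loc}, the first variation of $\E^r-\E_P$ is at most $C\sum_{\ell\notin Q}|Du(\ell)|_r^k|Dv(\ell)|_r\le C\mu_{Q,r}(u)\|v\|$. The second variation has norm at most $C\sup_{\ell\notin Q}|Du(\ell)|_r^{k-1}\le C\mu_{Q,r}(u)^{1/2}$.

Next let $W_\ell=V_\ell^{r+1}-V_\ell^r$. By \eqref{shell}, $\|\delta^2\E^{r+1}(u)-\delta^2\E^r(u)\|\le Ce^{-2\kappa r}$. By \eqref{null},
\begin{align*}
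\sum_\ell\delta W_\ell(u)[v]={}&\sum_{\ell\in Z_{r+1}}\delta W_\ell(u)[v]-\sum_{\ell\in\Lh\cap B_{R_0+r+1}}\delta W^\#_\ell(0)[v^\#]\\
&+\sum_{\ell\notin Z_{r+1}}\big(\delta W_\ell(u)-\delta W_\ell(0)\big)[v].
\end{align*}
The first two sums are bounded by $C(1+r)^{d/2}e^{-2\kappa r}\|v\|$, and the third by $Ce^{-2\kappa r}\|u\|\|v\|$. Summing over all cutoffs $\ge r$ proves \eqref{cons}. Summing from $0$ bounds $\delta\E(u)$.

For the last claim, let $v$ be constant on $B_{R+2r}$. Sites in $B_{R+r}$ contribute nothing to $\la\delta\E_P(u),v\ra$. Every other site is an MM site with an undeformed cluster. So the pairing vanishes by \eqref{null}, which gives both the support and the zero sum.
\end{proof}

The following cut-off is from \cite{EOS}. Write $A_\rho=B_{4\rho}\setminus B_\rho$.

\begin{lemma}\label{lem:cut}
For $\rho\ge h$ and $v\in\U$ there are a constant $a\in\R^d$ and a function $v_\rho$, vanishing outside $B_{3\rho}$, such that $v_\rho=v-a$ at the sites of $B_{2\rho}$ and $\|\nabla v_\rho\|_{L^2(A_\rho)}\le C\|\nabla v\|_{L^2(A_\rho)}$. In particular, if $g$ is balanced and supported in $B_{2\rho}$, then
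\begin{equation}\label{finite}
\|g\|_{-1}\le C\max_{0\ne v\in\U_{3\rho}}\la g,v\ra/\|v\|.
\end{equation}
The same holds on $\Lh$.
\end{lemma}

\begin{proof}
Let $a$ be the mean of $v$ over $A_\rho$. Set $v_\rho=\chi(v-a)$ at the sites, where $\chi=1$ on $B_{2\rho}$, $\chi=0$ outside $B_{3\rho}$ and $|\nabla\chi|\le C/\rho$. Elements on which the nodal values of $\chi$ vary lie in $A_\rho$. On these, $|\nabla v_\rho|\le C|\nabla v|+C\rho^{-1}\max|v-a|$, and Poincar\'e's inequality on $A_\rho$ gives the bound. For \eqref{finite}, note that $\la g,v\ra=\la g,v_\rho\ra$ and $\|v_\rho\|\le C\|v\|$.
\end{proof}

\subsection{An explicit two-sided indicator}

In Fourier arguments we identify $\Lh$ with $\Z^d$ and let $\xi\in[-\pi,\pi]^d$. Fix a site $\ell_0\notin B_{R_0}$. Let $g$ be balanced and supported in $B_{\hat R}$ with $\hat R\ge1$, and let $J=\lceil\log_2\hat R\rceil$. Moving all forces in $B_{R_0}$ to $\ell_0$ gives a balanced field $g_0$, which we also regard as a field on $\Lh$. Define
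\begin{gather}
g_{j+1}(x)=\sum_{\mathbf b\in\{-1,0,1\}^d}2^{-d-|\mathbf b|_1}\,g_j(x+2^j\mathbf b),\nonumber\\
\eta(g)^2=\sum_{\ell\in\Lambda\cap B_{R_0}}|g(\ell)|^2+\sum_{j=0}^J4^j\sum_{x\in\Z^d}|g_j(x)|^2 .\label{eta}
\end{gather}
This takes $O(\hat R^d(1+\log\hat R))$ operations and involves no linear system. Unlike \eqref{old}, it retains the cancellation between forces.

\begin{lemma}\label{lem:eta}
$\eta(g)\simeq\|g\|_{-1}$, uniformly in $g$ and $\hat R$.
\end{lemma}

\begin{proof}
Testing with functions supported at one site gives $|g(\ell)|\le C\|g\|_{-1}$. Also $\|g-g_0\|_{-1}\le C\max_{B_{R_0}}|g|$. The maps $\#$ and $\flat$ show that the dual norms of $g_0$ on $\Lambda$ and on $\Lh$ are equivalent. It therefore suffices to treat $g_0$ on $\Lh$, where $\|g_0\|_{-1}^2\simeq\int|\xi|^{-2}|\hat g_0|^2$.

We have $\hat g_j=\phi_j\hat g_0$, with
\[
\phi_j(\xi)=\prod_{i=1}^d\Big(\frac{\sin(2^{j-1}\xi_i)}{2^j\sin(\xi_i/2)}\Big)^2 .
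\]
Here $\phi_j\le\min\{1,C(2^j|\xi|)^{-2}\}$, and $\phi_j\ge c$ when $2^j|\xi|_\infty\le\pi$. Hence
\[
c\,(|\xi|^2+4^{-J})^{-1}\le\sum_{j=0}^J4^j\phi_j(\xi)^2\le C|\xi|^{-2}.
\]
The right inequality gives $\sum_j4^j\|g_j\|_{\ell^2}^2\le C\|g_0\|_{-1}^2$. Conversely, by \eqref{finite} it suffices to test $g_0$ with $v$ supported in a ball of radius $C2^J$. For such $v$, Friedrichs' inequality gives $\int(|\xi|^2+4^{-J})|\hat v|^2\le C\|v\|^2$. The left inequality and Cauchy--Schwarz then yield $\la g_0,v\ra\le C\eta(g)\|v\|$.
\end{proof}

\subsection{Stability and linear problems on a finite domain}

Let $u\in\A\cap\U_R$ and $Q\subset B_{R+r}$. Put $H=\delta^2\E_P(u)$, $\hat R=R+2r+h$ and $X_n=\U_{4^n\hat R}$. By Lemma~\ref{lem:loc},
\begin{equation}\label{Hbound}
|\la Hv,v'\ra|\le C\sum_\ell|Dv(\ell)|_r|Dv'(\ell)|_r\le C\|v\|\|v'\|.
\end{equation}
Let $\lambda_n=\min_{0\ne v\in X_n}\la Hv,v\ra/\|v\|^2$, the lowest eigenvalue of a finite matrix pencil. Let $\lambda_\#=\lambda(H_r)$, where $H_r=\sum_{\ell\in\Lh}\delta^2V_\ell^{r,\#}(0)$. This is the phonon stability constant of the perfect crystal. It is obtained by minimizing the lowest eigenvalue of a normalized $d\times d$ dynamical matrix over the Brillouin zone.

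\begin{lemma}\label{lem:box}
Let $n\ge1$.
\begin{itemize}
\item[(i)] $\lambda(H)\le\min\{\lambda_n,\lambda_\#\}\le\lambda(H)+C_1/n$.
\item[(ii)] Let $\lambda(H)\ge\lambda>0$, and let $g$ be balanced and supported in $B_{\hat R}$. Let $w_n\in X_n$ solve $\la Hw_n,v\ra=\la g,v\ra$ for all $v\in X_n$. Then
$\|H^{-1}g-w_n\|\le\lambda^{-1}e^{-c\lambda n}\|g\|_{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The forms $H$ and $H_r$ agree on functions vanishing in $B_{R+2r}$. Translating test functions away from the origin gives the first inequality.

For the second, let $\|v\|=1$. The annuli $A_\rho$ with $\rho=4^i\hat R$, $0\le i<n$, are disjoint, so one of them has $\|\nabla v\|^2_{L^2(A_\rho)}\le1/n$. Write $v-a=v_\rho+v'$. Then $v_\rho\in X_n$, and $v'$ vanishes in $B_{2\rho}$. If both $|Dv_\rho(\ell)|_r$ and $|Dv'(\ell)|_r$ are nonzero, then $B_{r+h}(\ell)\subset A_\rho$. So \eqref{Hbound}, \eqref{stencil} and Lemma~\ref{lem:cut} give
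\[
|\la Hv_\rho,v'\ra|+\Big|\int\nabla v_\rho:\nabla v'\Big|\le C/n .
\]
Since $\lambda_n$ and $\lambda_\#$ are uniformly bounded,
\[
\la Hv,v\ra\ge\lambda_n\|v_\rho\|^2+\lambda_\#\|v'\|^2-C/n\ge\min\{\lambda_n,\lambda_\#\}-C_1/n .
\]

(ii) Let $w=H^{-1}g$, $z_i=w-w_i$ and $\|v\|_H^2=\la Hv,v\ra$. The residual $Hz_i=g-Hw_i$ is balanced and supported in $B_{2\rho}$ with $\rho=4^i\hat R$. By \eqref{finite} there is $0\ne v\in X_{i+1}$ with
\[
\la Hz_i,v\ra\ge c\|Hz_i\|_{-1}\|v\|\ge c\lambda^{1/2}\|z_i\|_H\|v\|_H .
\]
Compare $w_{i+1}$ with the best approximation of $w$ on the line $w_i+\R v$. This gives $\|z_{i+1}\|^2_H\le(1-c\lambda)\|z_i\|_H^2$. Finally $\|z_0\|_H\le\|w\|_H\le\lambda^{-1/2}\|g\|_{-1}$ and $\|z_n\|\le\lambda^{-1/2}\|z_n\|_H$.
\end{proof}

Part (ii) is the saturation property that hierarchical estimators often take as an assumption. It makes the truncation error a relative error.

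\subsection{The practical estimator}

The sites at which QM energies are evaluated are selected by a bulk criterion of D\"orfler type \cite{Do}.

\begin{algorithm}[H]
\caption{The model $P(u,t)$, for $u\in\U_R$ and $0<t\le1$}\label{alg:mark}
\begin{enumerate}
\item Set $r=\lceil\kappa^{-1}\log(2/t)\rceil$.
\item Starting from $Z_r$, add sites to $Q$ in decreasing order of $|Du(\ell)|_r$ until $\mu_{Q,r}(u)\le t/2$.
\end{enumerate}
\end{algorithm}

Then $\omega_P(u)\le t$ and $Q\subset B_{R+r}$. No set containing $Z_r$ with fewer sites meets the criterion in Step 2.

\begin{algorithm}[H]
\caption{Error estimation, for $u\in\U_R$ and parameters $\theta>0$, $n\ge1$}\label{alg:est}
\begin{enumerate}
\item For $t=1,\frac12,\frac14,\dots$ compute $P=P(u,t)$, $g=\delta\E_P(u)$ and $\eta=\eta(g)$, until $t\le\theta\eta$.
\item With $H=\delta^2\E_P(u)$, compute $\lambda=\min\{\lambda_n,\lambda_\#\}-C_1/n$.
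\item If $\lambda>0$, compute $w_n$ as in Lemma~\ref{lem:box}.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:main}
There are $\theta_0,c_0\in(0,1]$ with the following property. Let $u\in\U_R$ satisfy $\B_{\delta_0}(u)\subset\A$ and $\delta\E(u)\ne0$, and let $\theta\le\theta_0$. Then Algorithm~\ref{alg:est} terminates. Consider the test
\begin{equation}\label{test}
\lambda>0\qquad\text{and}\qquad\eta\le c_0\lambda^2 .
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{test} holds, there is exactly one equilibrium $\ub$ within distance $c\lambda$ of $u$. It is strongly stable, and
\[
c\,\eta\le\|u-\ub\|\le C\lambda^{-1}\eta .
\]
\item[(ii)] If \eqref{test} holds, then, with $\epsilon=C\lambda^{-1}(\theta+\eta^{1/2}+e^{-c\lambda n})$,
\[
\|u-\ub-w_n\|\le\epsilon\|u-\ub\|,\qquad\text{and hence}\qquad
1-\epsilon\le\frac{\|w_n\|}{\|u-\ub\|}\le1+\epsilon .
\]
\item[(iii)] Conversely, let $\ub$ be any strongly stable equilibrium and let $n\ge4C_1/\bar c$. Suppose $\|u-\ub\|$ is small enough, depending on $\ub$ and $\theta$. Then \eqref{test} holds with $\lambda\ge\bar c/2$, and the equilibrium in (i) is $\ub$. Every model used in Step 1 satisfies
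\[
r\le C\big|\log(\theta\|u-\ub\|)\big|,\qquad \#Q\le C\big(\theta\|u-\ub\|\big)^{-2/(2k-1)},
\]
where these two constants may depend on $\ub$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\nu=\|\delta\E(u)\|_{-1}$. In each pass of Step 1, Lemmas~\ref{lem:cons} and~\ref{lem:eta} give
\begin{equation}\label{pass}
c\eta-C_0t\le\nu\le C\eta+C_0t .
\end{equation}
A pass that is not the last has $\eta<t/\theta$, and so $t\ge c\theta\nu$. The loop therefore terminates. Since $\nu\le C$, all values of $t$ satisfy $t\ge c\theta\nu$. In the last pass $t\le\theta\eta$, so for small $\theta_0$,
\begin{equation}\label{exit}
\nu\simeq\eta,\qquad\|\delta\E(u)-g\|_{-1}\le C\theta\eta,\qquad\|\delta^2\E(u)-H\|\le C\eta^{1/2}.
\end{equation}

(i) By Lemma~\ref{lem:box}, $\lambda\le\lambda(H)\le C$. For small $c$ and $c_0$, the ball $\B=\B_{c\lambda}(u)$ lies in $\A$, and $\|\delta^2\E(v)-H\|\le\lambda/2$ on $\B$ by \eqref{exit} and \eqref{test}. Thus $v\mapsto v-H^{-1}\delta\E(v)$ has Lipschitz constant $\frac12$ on $\B$. It moves the centre by at most $\nu/\lambda\le Cc_0\lambda$, so it maps $\B$ into itself if $c_0$ is small. Its unique fixed point $\ub$ satisfies $\|u-\ub\|\le2\nu/\lambda$ and $\lambda(\delta^2\E(\ub))\ge\lambda/2$. Lipschitz continuity of $\delta\E$ gives $\nu\le C\|u-\ub\|$.

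(ii) Let $z=u-\ub$. By (i) and \eqref{test}, $\|z\|\le C\eta^{1/2}$. Apply \eqref{exit} to
\[
Hz-g=\int_0^1\big(H-\delta^2\E(\ub+\tau z)\big)z\,d\tau+\big(\delta\E(u)-g\big).
\]
Since $\eta\le C\|z\|$, this gives $\|z-H^{-1}g\|\le C\lambda^{-1}(\eta^{1/2}+\theta)\|z\|$. Lemma~\ref{lem:box}(ii) and $\|g\|_{-1}\le C\|z\|$ complete the estimate.

(iii) Again let $z=u-\ub$. For small $\|z\|$, strong stability and Lipschitz continuity give $\nu\simeq\|z\|$. By Lemma~\ref{lem:box}(i) and \eqref{exit},
\[
\lambda\ge\lambda(H)-\bar c/4\ge\tfrac34\bar c-C\|z\|^{1/2}\ge\bar c/2 .
\]
So \eqref{test} holds, and uniqueness identifies the equilibrium. The bound on $r$ follows from $t\ge c\theta\|z\|$.

By Lemma~\ref{lem:decay}, the set $Q'=\Lambda\cap B_\rho$ has $\mu_{Q',\infty}(\ub)\le C\rho^{-d(2k-1)/2}$. This is at most $2^{-k-1}t$ for some $\rho$ with $\rho^d\le Ct^{-2/(2k-1)}$. By \eqref{mink}, $\mu_{Q',r}(u)\le t/4+C\|z\|^k$, which is at most $t/2$ once $\|z\|^{k-1}\le c\theta$. Minimality gives $\#Q\le\#Z_r+\#Q'\le Ct^{-2/(2k-1)}$.
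\end{proof}

\begin{remark}
Under the hypotheses of \cite[Theorem 3.1]{CLWWZ}, part (iii) applies to the QM/MM solutions, so $\eta$ is reliable and efficient. For any fixed relative accuracy, $\theta$ and $n$ can be kept fixed, and the auxiliary domain is a fixed multiple of $B_{R+r}$. Letting $\theta\to0$ and $n\to\infty$ slowly makes $\|w_n\|$ asymptotically exact. The bound on $\#Q$ matches the a priori rate $N_{\rm QM}^{-(2k-1)/2}$ of \cite{CO2}. If $u$ is itself an equilibrium, Step 1 need not stop, but \eqref{pass} holds in every pass.
\end{remark}

\section{Adaptive QM/MM algorithms}\label{sec:alg}

From now on $\ub$ is a strongly stable equilibrium with $\B_{2\delta_0}(\ub)\subset\A$, and constants may depend on it. Let
\[
\sigma(R)=\min_{v\in\U_R}\|\ub-v\|.
\]
This is nonincreasing, and Lemma~\ref{lem:cut} gives
\begin{equation}\label{sigma}
\sigma(R)\le C\|\nabla\ub\|_{L^2(\R^d\setminus B_{R/3})}\to0\qquad(R\to\infty).
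\end{equation}
We first need a version of the a priori estimate of \cite{CO2} for QM regions of any shape.

\begin{lemma}\label{lem:apriori}
There are $\delta,c>0$ such that, if $\sigma(R)+\omega_P(\ub)\le c$, then $\E_P$ has exactly one local minimizer $u$ over $\U_R$ in $\B_\delta(\ub)$, and
$\|u-\ub\|\le C_{\rm a}(\sigma(R)+\omega_P(\ub))$.
Moreover $\|\delta\E(v)\|_{-1}\simeq\|v-\ub\|$ on $\B_\delta(\ub)$.
\end{lemma}

\begin{proof}
For small $\delta$ and $c$, \eqref{cons} and \eqref{mink} show that $\delta^2\E$ and $\delta^2\E_P$ are bounded below by $\bar c/2$ on $\B_\delta(\ub)$. This gives the last claim. It also shows that $\E_P$ has a unique minimizer $u$ on the compact convex set $\U_R\cap\B_\delta(\ub)$, and no other critical point there. If $v$ attains $\sigma(R)$, then
\[
\tfrac{\bar c}2\|u-v\|^2\le\la\delta\E_P(u)-\delta\E_P(v),u-v\ra\le-\la\delta\E_P(v),u-v\ra .
\]
By \eqref{cons} at $\ub$, we have $\|\delta\E_P(v)\|_{-1}\le C(\sigma(R)+\omega_P(\ub))$. The error bound follows, and for small $c$ the minimizer is interior.
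\end{proof}

The algorithm below selects the QM region afresh in each step. It enlarges the domain only when the reaction forces on the clamped atoms require it.

\begin{algorithm}[H]
\caption{Adaptive QM/MM algorithm}\label{alg:main}
Given $\theta\in(0,1]$, a radius $R$, a guess $u\in\U_R$ and a tolerance $t$, repeat:
\begin{enumerate}
\item (Mark) Set $P=P(u,\theta t)$.
\item (Solve) Replace $u$ by the local minimizer of $\E_P$ in $\U_R$ from Lemma~\ref{lem:apriori}.
\item (Estimate) Compute $\eta=\eta(\delta\E_P(u))$ from \eqref{eta}.
\item (Refine) If $\eta>t$, double $R$. Otherwise halve $t$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:conv}
Let $\theta$ be sufficiently small. Let the initial tolerance $t$ be sufficiently small, depending on $\theta$, and let the initial guess satisfy $\|u-\ub\|\le t$. Then Algorithm~\ref{alg:main} is well defined and $t\to0$. After each Solve step:
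\begin{itemize}
\item[(i)] $\|u-\ub\|\le Ct$;
\item[(ii)] $\sigma(R)\le Ct$, and $\sigma(R/2)\ge ct$ unless $R$ has its initial value;
\item[(iii)] $\#Q\le\#Z_r+\#Q'$ for every set $Q'$ with $\mu_{Q',\infty}(\ub)\le2^{-k-1}\theta t$.
\end{itemize}
\end{theorem}

\begin{proof}
We show by induction that each step starts with
\begin{equation}\label{inv}
\sigma(R)\le C_3t,\qquad\|u-\ub\|\le C_4t ,
\end{equation}
where $C_4=\max\{C_3,C_{\rm a}(C_3+2^k)\}$ and $C_3\ge1$ is chosen below. This holds initially.

Since $k\ge2$ and $t$ is small, \eqref{mink} and \eqref{inv} give
\[
\omega_P(\ub)\le2^{k-1}\theta t+C(C_4t)^k\le2^k\theta t .
\]
Lemma~\ref{lem:apriori} applies, and the new $u$ satisfies
\[
\|u-\ub\|\le C_{\rm a}(\sigma(R)+2^k\theta t)\le C_4t .
\]
A second use of \eqref{mink} gives $\omega_P(u)\le4^k\theta t$. Lemmas~\ref{lem:cons}, \ref{lem:eta} and~\ref{lem:apriori} now yield
\[
\|u-\ub\|\le C_2(\eta+\theta t),\qquad\eta\le C_2(\sigma(R)+\theta t),
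\]
with $C_2$ independent of $C_3$, $C_4$ and $\theta$. Choose $C_3=\max\{1,4C_2\}$ and $\theta\le1/(2C_2)$.

If $\eta\le t$, then $\sigma(R)\le\|u-\ub\|\le4C_2\cdot t/2$, so \eqref{inv} survives the halving of $t$. If $\eta>t$, then \eqref{inv} survives the doubling of $R$, and before the doubling $\sigma(R)\ge t/(2C_2)$. By \eqref{sigma}, the second case occurs finitely often for each $t$, so $t\to0$. Since $t$ never increases, (i) and (ii) follow.

For (iii), the displacement used in the Mark step satisfies $\mu_{Q',r}(u)\le\theta t/4+C(C_4t)^k\le\theta t/2$ by \eqref{mink}. The claim follows from the minimality of $Q$.
\end{proof}

The condition on the initial guess can be checked with Theorem~\ref{thm:main}(i).

\section{Far field and optimal complexity}\label{sec:opt}

Theorem~\ref{thm:conv}(ii) shows that the radius is optimal among balls. A comparison with domains of all shapes requires lower bounds for the elastic field, which Lemma~\ref{lem:decay} does not provide.

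\subsection{The far field}

On $\Z^d$ let $\nabla^+v(x)=(v(x+e_i)-v(x))_{i=1}^d$, and put $G=\nabla^+\ub^\#$.

\begin{theorem}\label{thm:far}
One of the following holds.
\begin{itemize}
\item[(A)] There are an integer $m\ge0$ and a nonzero smooth function $E$ on $\R^d\setminus\{0\}$, homogeneous of degree $-d-m$, with $\|G-E\|_{\ell^2(|x|>R)}=o(R^{-d/2-m})$.
\item[(B)] There is $a>0$ with $\|G\|_{\ell^2(|x|>R)}\le C\exp(-cR^a)$.
\end{itemize}
\end{theorem}

Case (A) identifies the leading multipole, in the spirit of \cite{BHO}, and $m=0$ is the dipole field. Case (B) covers the situation in which all multipoles vanish.

\begin{proof}
\emph{Step 1: the linearized equation.}
Let $H_\infty=\sum_{\ell\in\Lh}\delta^2V^\#_\ell(0)$. For $v$ on $\Lh$ set $[v](x)=\sum_{x'}e^{-\gamma'|x-x'|}|\nabla^+v(x')|$. If $\gamma'>0$ is small, summation along lattice paths gives $|Dv(\ell)|+|Dv^\flat(\ell)|\le C[v](\ell)$ for $|\ell|>R_0$.

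For $|\ell|>R_0+1$, replace $V_\ell$ and $V_\ell^\#$ by their common truncation at the largest integer $r<|\ell|-R_0$. By \eqref{shell} and Taylor's theorem, for $w\in\A$ and $z\in\U$,
\begin{multline}\label{lin1}
\big|\delta V_\ell(\ub)[v^\flat]-\delta V_\ell^\#(0)[v]-\delta^2V^\#_\ell(0)[\ub^\#,v]\big|\\
\le C\big([\ub^\#](\ell)^2+e^{-\kappa|\ell|}\big)[v](\ell),
\end{multline}
\begin{multline}\label{lin2}
\big|\delta^2V_\ell(w)[z,v^\flat]-\delta^2V^\#_\ell(0)[z^\#,v]\big|\\
\le C\big(|Dw(\ell)|+e^{-\kappa|\ell|}\big)\big(|Dz(\ell)|+|Dz^\#(\ell)|\big)[v](\ell).
\end{multline}
At the finitely many remaining sites of either lattice, the individual terms are bounded by $C[v](0)$ and $C\|z\|[v](0)$, respectively.

Take $w=\ub$ and $z=v^\flat$ in \eqref{lin2}, and translate a finitely supported $v$ to infinity. This shows $\lambda(H_\infty)\ge\bar c$. Next sum \eqref{lin1}, using $\delta\E(\ub)=0$ and \eqref{null}. For finitely supported $v$ we get
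\[
|\la H_\infty\ub^\#,v\ra|\le\sum_xb(x)|\nabla^+v(x)|,\qquad
b(x)=Ce^{-c|x|}+C\sum_{x'}e^{-c|x-x'|}|G(x')|^2 .
\]
By the Hahn--Banach theorem there is $S$ with $|S|\le b$ and $\la H_\infty\ub^\#,v\ra=\sum_xS:\nabla^+v$. Define
\[
\mathsf S_j=\sum_x(1+|x|)^j|S(x)|,\qquad\mathsf G_j=\|(1+|x|)^jG\|_{\ell^2}.
\]
The formula for $b$ and Lemma~\ref{lem:decay} give
\begin{equation}\label{mom}
\mathsf S_1<\infty,\qquad\mathsf S_{2j}\le C^j\big(\mathsf G_j^2+(2j)!\big)\quad(j\ge1).
\end{equation}

The symbol $\hat H$ of $H_\infty$ is holomorphic in a strip, since its kernel decays exponentially. For real $\xi$ it satisfies $c|\xi|^2\le\hat H(\xi)\le C|\xi|^2$. With $\mathsf d(\xi)=(e^{i\xi_j}-1)_{j=1}^d$ we obtain
\begin{equation}\label{K}
\hat G=K\hat S,\qquad K(\xi)Y=\big(\hat H(\xi)^{-1}Y\mathsf d(-\xi)\big)\otimes\mathsf d(\xi).
\end{equation}
The functions $\hat H(\tau\zeta)/\tau^2$ and $\mathsf d(\pm\tau\zeta)/\tau$ are holomorphic at $\tau=0$, and the first is invertible there for real unit $\zeta$. So $K(\tau\zeta)$ is holomorphic and bounded for $|\tau|\le\tau_0$ and $\zeta$ in a complex neighbourhood $\mathcal O$ of the real unit sphere. Cauchy's estimates give
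\begin{equation}\label{cauchy}
|\partial^\alpha K(\xi)|\le C^{|\alpha|+1}\alpha!\,|\xi|^{-|\alpha|}\qquad(\xi\in[-\pi,\pi]^d\setminus\{0\}).
\end{equation}

\emph{Step 2: expansion at $\xi=0$.}
Suppose $M\ge1$ and $\mathsf S_M<\infty$. Put $\beta_M=\max\{1,\mathsf S_j/j!:j\le M\}$, and let $T$ be the Taylor polynomial of $\hat S$ at $0$ of degree $M-1$. Expanding in $\tau$ gives $KT=\sum_{j\ge0}\Gamma_j$ near $0$. Each $\Gamma_j$ is homogeneous of degree $j$ and smooth off the origin, and for $j<M$ it does not depend on $M$. We claim that for $0<|\xi|\le\tau_0/2$ and $|\alpha|\le M$,
\begin{equation}\label{rem}
\Big|\partial^\alpha\Big(\hat G-\sum_{j<M}\Gamma_j\Big)(\xi)\Big|\le C^MM!\,\beta_M\,|\xi|^{M-|\alpha|}.
\end{equation}
The function in brackets is $K(\hat S-T)+\sum_{j\ge M}\Gamma_j$. Taylor's theorem gives
\[
|\partial^{\alpha'}(\hat S-T)|\le\mathsf S_M|\xi|^{M-|\alpha'|}/(M-|\alpha'|)!\qquad(|\alpha'|\le M).
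\]
With \eqref{cauchy} and Leibniz' rule, the first term contributes at most $C^M\mathsf S_M|\xi|^{M-|\alpha|}$. For the second term, note that $|T(\tau\zeta)|\le C^M\beta_M$ for $|\tau|\le\tau_0$ and $\zeta\in\mathcal O$. Cauchy's estimate in $\tau$ gives
\[
\Big|\sum_{j\ge M}\tau^j\Gamma_j(\zeta)\Big|\le C^M\beta_M|\tau|^M\qquad(|\tau|\le\tau_0/2).
\]
Cauchy's estimate on a polydisc of radius $c|\xi|$ about $\xi$ now proves \eqref{rem}. For $|\xi|\ge\tau_0/2$, Leibniz' rule and \eqref{cauchy} directly give $|\partial^\alpha\hat G|\le C^MM!\beta_M$.

If $\Gamma_0,\dots,\Gamma_{M-1}$ are polynomials, it follows that $\hat G\in W^{M,\infty}$ on the torus, because a point is removable for $d\ge2$. Parseval's identity then gives
\begin{equation}\label{GM}
\mathsf G_M\le C^MM!\,\beta_M .
\end{equation}
By \eqref{mom}, $\mathsf S_{2M}<\infty$, and we can continue with $M+1$. Starting at $M=1$, we reach two alternatives. Either all $\Gamma_j$ are polynomials, or there is a first $m$ for which $\Gamma_m$ is not, and then $\mathsf S_{m+1}<\infty$.

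\emph{Step 3: all $\Gamma_j$ are polynomials.}
For $1\le j\le2M$ and $i=\lceil j/2\rceil$, \eqref{mom} and \eqref{GM} give
\[
\mathsf S_j\le\mathsf S_{2i}\le C^i(2i)!\,\beta_M^2\le C^Mj!\,\beta_M^2 .
\]
Hence $\beta_{2M}\le C^M\beta_M^2$. So $\beta_M^{1/M}$ grows by a bounded factor when $M$ doubles. By \eqref{GM}, there is $a>0$ with $\mathsf G_M\le(CM^{1/a})^M$ for all powers of two $M$. Now $\|G\|_{\ell^2(|x|>R)}\le R^{-M}\mathsf G_M$. The largest such $M$ with $CM^{1/a}\le R/e$ gives (B).

\emph{Step 4: $\Gamma_m$ is not a polynomial.}
Away from the origin, the inverse Fourier transform of $\Gamma_j$ on $\R^d$ is a smooth function $E_j$, homogeneous of degree $-d-j$ \cite[\S7.1]{Ho}. It vanishes identically only if $\Gamma_j$ is a polynomial. Let $\chi$ be a smooth cut-off that equals one near $0$ and has small support. Since $(1-\chi)\Gamma_j$ is a smooth symbol, the Fourier coefficients of $\chi\Gamma_j$ equal $E_j(x)$ up to a rapidly decaying error.

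By \eqref{rem} with $M=m+1$, we have $\hat G-\chi\Gamma_m\in W^{m+1,\infty}$. Hence $|x|^{m+1}(G-E_m)\in\ell^2(\Z^d\setminus\{0\})$. For $d=2$ this is (A) with $E=E_m$.

For $d=3$, also $|x|^{m+1}E_m\in\ell^2(\Z^3\setminus\{0\})$. So $\mathsf G_{m+1}<\infty$, and $\mathsf S_{m+2}<\infty$ by \eqref{mom}. Repeating the argument with $M=m+2$ gives $|x|^{m+2}(G-E_m-E_{m+1})\in\ell^2(\Z^3\setminus\{0\})$. Therefore $\|G-E_m\|_{\ell^2(|x|>R)}=O(R^{-m-2})$, which implies (A).
\end{proof}

\subsection{Optimal complexity}

Define
\[
N(\varepsilon)=\min\{\#\operatorname{supp}v:\ \|v-\ub\|\le\varepsilon\}.
\]
Any method with a clamped far field needs at least $N(\varepsilon)$ free atoms to reach accuracy $\varepsilon$, whatever its domain and its interaction model.

Let $N_{\rm QM}=\#Q$ and $N_{\rm MM}=\#(\Lambda\cap B_R)$. As in \cite{CLWWZ}, we charge a cubic cost for a diagonalization and a unit cost for an MM atom. Each QM site has a cluster of $O(r^d)$ atoms, so one step costs $r^{3d}N_{\rm QM}+N_{\rm MM}$.

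\begin{theorem}\label{thm:opt}
Under the hypotheses of Theorem~\ref{thm:conv}, stop Algorithm~\ref{alg:main} as soon as the bound in part (i) is at most $\varepsilon$. For small $\varepsilon$, the sum $W(\varepsilon)$ of the costs of all steps satisfies
\[
W(\varepsilon)\le CN(\varepsilon)+C|\log\varepsilon|^q ,
\]
with $C$ and $q$ independent of $\varepsilon$. In case (B) the first term can be dropped. In case (A) the second can be dropped, and
\[
N(\varepsilon)\simeq\varepsilon^{-1/s},\qquad N_{\rm MM}\simeq t^{-1/s},\qquad N_{\rm QM}\le Ct^{-1/p},
\]
where $s=\frac12+\frac md$ and $p=ks+\frac{k-1}2$. The constants may depend on $\ub$, $\theta$ and the initial data.
\end{theorem}

\begin{proof}
Throughout, $r\le C|\log t|$, and the final tolerance is comparable to $\varepsilon$.

In case (B), \eqref{sigma} and Theorem~\ref{thm:conv}(ii) give $R\le C|\log t|^{1/a}$. There are $O(|\log\varepsilon|)$ steps, and $Q\subset B_{R+r}$. So $W(\varepsilon)\le C|\log\varepsilon|^q$.

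In case (A), \eqref{sigma} gives $\sigma(R)\le CR^{-ds}$. For a lower bound, let $v$ be supported on $N$ sites, and choose a ball $U\subset\{1<|x|<2\}$ on which $|E|\ge c$. Let $\rho=L(N+1)^{1/d}$ with $L$ large. Then $\nabla^+v^\#$ vanishes at no fewer than $c\rho^d$ lattice points of $\rho U$. Restricting the norm to these points gives
\[
C\|\ub-v\|\ge c\rho^{-d/2-m}-o(\rho^{-d/2-m}).
\]
For a fixed large $L$ we conclude that $\|\ub-v\|\ge c(N+1)^{-s}$. Hence $N(\varepsilon)\simeq\varepsilon^{-1/s}$ and $\sigma(R)\simeq R^{-ds}$. Theorem~\ref{thm:conv}(ii) now gives $N_{\rm MM}\simeq t^{-1/s}$. In particular, the number of steps at each tolerance is bounded.

By (A) and \eqref{stencil},
\begin{equation}\label{tail}
\sum_{|\ell|>R}|D\ub(\ell)|^2\le CR^{-2ds},
\end{equation}
since bonds longer than $R/4$ contribute only $O(e^{-cR})$. Let $a_1\ge a_2\ge\cdots$ be the values $|D\ub(\ell)|$. Then $na_{2n}^2\le\sum_{j>n}a_j^2\le Cn^{-2s}$, and therefore $\sum_{j>n}a_j^{2k}\le Cn^{-2p}$. Theorem~\ref{thm:conv}(iii) gives $N_{\rm QM}\le Cr^d+Ct^{-1/p}\le Ct^{-1/p}$. Since $p>s$, each step costs at most $Ct^{-1/s}$. Summing the geometric series gives $W(\varepsilon)\le C\varepsilon^{-1/s}$.
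\end{proof}

\begin{remark}\label{rem:cubic}
The cost used in \cite{CLWWZ} is $N_{\rm QM}^3+N_{\rm MM}$. The bound on $W(\varepsilon)$ also holds for this cost in case (B), and in case (A) whenever $p\ge3s$, that is, if $k\ge3$ or $m=0$. For $d=k=2$ and $m=0$ we get $N_{\rm QM}\le CN_{\rm MM}^{1/3}$, the balance suggested there by the a priori estimate.
\end{remark}

\subsection{The force indicator is not efficient}

Remark 3.2 of \cite{CLWWZ} leaves open whether \eqref{old} also bounds the error from below, and \cite{WCLOWZ} regards the lack of such a bound as its main drawback. We show that the lower bound fails.

\begin{proposition}\label{prop:ineff}
Assume (A). For large $R$, let $u\in\U_R$ be the QM/MM solution of a model with $Q\subset B_R$, $r\le C\log R$ and $\omega_P(\ub)\le CR^{-d-m}$. Then
\[
\frac{\eta^{\rm f}(u)}{\|u-\ub\|}\ge
\begin{cases}c\log R,&d=2,\\ c\,(R/\log R)^{1/6},&d=3.\end{cases}
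\]
\end{proposition}

Such models exist. By \eqref{tail}, one may take $Q=\Lambda\cap B_R$ and $r=\lceil\kappa^{-1}(d+m)\log R\rceil$.

\begin{proof}
Let $z=\ub-u$. Lemma~\ref{lem:apriori} and \eqref{mink} give $\|z\|\le CR^{-d/2-m}$ and $\omega_P(u)\le CR^{-d-m}$.

Choose $\Phi\in C_c^\infty$ with $\int\Phi:E\ne0$, supported so far from the origin that $\nabla^+z^\#=G$ on the support of $\phi=\Phi(\cdot/R)$. Let $v$ solve $\la H_\infty v,v'\ra=\sum_x\phi:\nabla^+v'$ for all $v'$. As in \eqref{K}, the transform of $\nabla^+v$ is $K\hat\phi$. So $\|\nabla^+v\|_{\ell^\infty}\le C\|\hat\phi\|_{L^1}\le C$ and $\|v\|\le CR^{d/2}$.

Summing \eqref{lin2} along the segment from $u$ to $\ub$, and using (A), we obtain
\[
-\la\delta\E(u),v^\flat\ra=\la H_\infty z^\#,v\ra+O(\|z\|)=R^{-m}\Big(\int\Phi:E+o(1)\Big).
\]
Let $g=\delta\E_P(u)$. By \eqref{cons}, $|\la g,v^\flat\ra|\ge cR^{-m}$. The field $g$ is balanced and supported in the layer $\Sigma=\Lambda\cap(B_{R+2r}\setminus B_R)$, on which $v^\flat$ oscillates by at most $CR$. Hence $\|g\|_{\ell^1(\Sigma)}\ge cR^{-m-1}$.

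By \eqref{cons} and $\|v'\|\le C\|v'\|_{\ell^2}$, the exact forces satisfy $\|f(u)+g\|_{\ell^2}\le CR^{-d-m}$. Since $\#\Sigma\le CR^{d-1}\log R$, it follows that $\|f(u)\|_{\ell^1(\Sigma)}\ge cR^{-m-1}$. For $d=2$ this gives $\eta^{\rm f}(u)\ge cR^{-m-1}\log R$. For $d=3$, H\"older's inequality gives $\eta^{\rm f}(u)\ge cR^{-m-1}(R^2\log R)^{-1/6}$. Divide by $\|z\|\le CR^{-d/2-m}$.
\end{proof}

\section{Conclusions}\label{sec:con}

For point defects, a finite computation certifies a nearby stable equilibrium and determines the QM/MM error to any prescribed relative accuracy. The same indicator drives a convergent adaptive algorithm of optimal complexity.

These results have the following limits.
(a) The constants in the test \eqref{test} depend only on the model and on data read off from $u$, but we have not evaluated them, and we report no numerical experiments.
(b) Convergence is local, as the nonconvexity of $\E$ suggests.
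(c) Optimality refers to clamped boundary conditions, which higher order ones \cite{BOWZ} can outperform. The cost measures problem sizes. It ignores solver iterations and the logarithmic factors in \eqref{eta} and in the MM stencil.
(d) The QM region is shown to be minimal only relative to $\mu_{Q,r}$. In particular, optimality for the cost of Remark~\ref{rem:cubic} remains open when $k=2$ and $m\ge1$.
(e) Dislocations, whose residual forces do not have finite support, are not covered.

\end{document}
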